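\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\K}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Sheets of Symmetric Lie Algebras of Type A\\ and Invariant Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

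\begin{abstract}
Let $\gl_N=\kk\oplus\pp$ be the decomposition defined by an involution. A theorem of Bulois states that the $K$-sheets of $\pp$ are smooth, pairwise disjoint and determined by their Slodowy slices, and that a sheet of $\gl_N$ meets $\pp$ in a smooth equidimensional variety. We give a short proof, which assumes no result on sheets, not even on those of $\gl_N$. The point is that the invariant factors of a matrix are coordinates on the Slodowy slice of a sheet, and that $\pp$ is cut out by linear equations in these coordinates.
\end{abstract}

\section*{Introduction}

Let $\g=\gl_N$ over an algebraically closed field $\K$ of characteristic zero, with adjoint group $G$. An involution $\theta$ of $\g$ splits it into $\kk=\ker(\theta-\Id)$ and $\pp=\ker(\theta+\Id)$, and the connected subgroup $K\subset G$ with Lie algebra $\ad\kk$ acts on $\pp$. Sorting points by the dimension of their orbit gives locally closed sets
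\[
\g^{(d)}:=\{x\in\g\mid \dim G.x=d\},\qquad
\pp^{(m)}:=\{x\in\pp\mid \dim K.x=m\},
\]
whose irreducible components are called \emph{$G$-sheets} and \emph{$K$-sheets} respectively.

\smallskip

The $G$-sheets are well understood. They are pairwise disjoint and indexed by the partitions of $N$, and they are smooth by work of Kraft and Luna \cite{Kr} and of Peterson \cite{Pe}. The theory for other Lie algebras starts with Borho and Kraft \cite{BK}. Katsylo \cite{Kat} described the quotient of a sheet $S$ by means of its \emph{Slodowy slice} $S\cap(e+\g^f)$, where $(e,h,f)$ is an $\fsl_2$-triple with $e\in S$, and Im Hof \cite{IH} used this slice to prove smoothness in all classical types. In type~A, Jansou and Ressayre \cite[\S3.1]{JR} deduced from smoothness and from Katsylo's theorem that the invariant factors identify $S/G$ with an affine space.

\smallskip

The $K$-sheets were described by Bulois \cite[Theorem~4.1.2]{Bu}. His proof goes through Jordan $K$-classes and three conditions on a sheet, called $(\heartsuit)$, $(\diamondsuit)$ and $(\clubsuit)$, which are checked on explicit models of the types AI, AII and AIII. Bulois and Hivert \cite[\S2]{BH} later showed, for every symmetric pair, that the Slodowy slices govern the local geometry of the $K$-sheets, and they observed that this makes $(\clubsuit)$ automatic. Combining \cite{Bu} with \cite{BH} gives the simplest earlier proof that we know. In that proof the slices still have to be computed. This relies on the theory of $G$-sheets, on Katsylo's parametrization of the slice by the centre of a Levi factor, on the three models and, in type AIII, on an analysis of the centralizers of semisimple elements. Smoothness is imported from the $G$-sheets through a fixed point theorem.

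\smallskip

The present paper replaces these steps by a direct computation. Let $x\in e+\g^f$ have the same orbit dimension as $e$. Transversality forces $x$ to commute with the projections onto the Jordan blocks of $e$, so $x$ is block diagonal. The formula for the dimension of a centralizer then says that the characteristic polynomials of the blocks divide one another, and imposes nothing else. Thus the invariant factors are coordinates on the slice. If the triple is normal, $-\theta$ preserves the slice, and to find its fixed points we only need to know that $-\theta(x)$ is conjugate to $x$ or to $-x$.

Section~\ref{general} contains this computation and recovers the $G$-sheets from it. Section~\ref{symmetric} intersects the slice with $\pp$, and Section~\ref{last} deduces the theorem of Bulois (Theorem~\ref{main}). The passage from slices to $K$-sheets follows the idea of \cite{BH}. Several of our lemmas are classical; we attribute them where they occur and include their proofs. Apart from textbook algebra and algebraic geometry, we only quote two basic facts from Kostant and Rallis \cite{KR}, stated in \S\ref{invol}.

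\section{Generalities}\label{general}

\subsection{Notation and basics}

We write $\g=\gl(V)$ with $V=\K^N$. Varieties are reduced but may be reducible. The centralizer of $x$ in a subspace $E\subset\g$ is $E^x$, and $\chi(x)$ is the characteristic polynomial of $x$. For any subset $E\subset \g$, we denote by $E^\bullet$ the set of points of $E$ whose $G$-orbit has the largest dimension. The function $x\mapsto\dim G.x=\dim[\g,x]$ is lower semicontinuous.

Let $P_n$ be the affine space of monic polynomials of degree $n$ in $\K[T]$. For a partition $\lambda=(\lambda_1\geqslant\dots\geqslant\lambda_r>0)$ of $N$, put $d_i:=\lambda_i-\lambda_{i+1}$, with $\lambda_{r+1}:=0$, and
\[
A_\lambda:=\{(p_1,\dots,p_r)\in P_{\lambda_1}\times\dots\times P_{\lambda_r}\mid p_{i+1}\text{ divides }p_i\text{ for all }i<r\}.
\]
In a division by a monic polynomial, the quotient and the remainder depend polynomially on the coefficients. Hence $A_\lambda$ is closed, and setting $q_i:=p_i/p_{i+1}$, with $p_{r+1}:=1$, gives an isomorphism of varieties
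\begin{equation}\label{q}
A_\lambda\xrightarrow{\ \sim\ }P_{d_1}\times\dots\times P_{d_r}\cong\K^{\lambda_1},\qquad (p_i)\mapsto(q_i).
\end{equation}

An element $x\in\g$ makes $V$ a $\K[T]$-module. This module is isomorphic to $\bigoplus_i\K[T]/(p_i)$ for a unique $\lambda$ and a unique $(p_i)\in A_\lambda$. We write $I(x):=(p_i)$ for this list of \emph{invariant factors}. Two matrices are conjugate if and only if they have the same invariant factors, and $I({}^tx)=I(x)$. The sets
\[
S_\lambda:=\{x\in\g\mid I(x)\in A_\lambda\}
\]
form a partition of $\g$, and the nilpotent elements of $S_\lambda$ are those of Jordan type $\lambda$.

The space $\Hom_{\K[T]}(\K[T]/(p),\K[T]/(p'))$ has dimension $\deg\gcd(p,p')$. So, whenever the module defined by $x$ is isomorphic to $\bigoplus_i\K[T]/(p_i)$, with or without divisibility among the $p_i$, we have
\begin{equation}\label{frob}
\dim\g^x=\sum_{i,j}\deg\gcd(p_i,p_j).
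\end{equation}

The standard properties of smooth morphisms will be used in the following form.

\begin{lm}\label{smooth}
Let $\mu:M\to M'$ be a morphism of smooth irreducible varieties whose differential is everywhere surjective, and let $Z\subset M'$ be locally closed. If $W:=\mu^{-1}(Z)$ is smooth and irreducible, then $\mu(W)$ is a smooth irreducible open subset of $Z$, and $\codim_{M'}\mu(W)=\codim_MW$.
\end{lm}

\begin{proof}
The morphism $\mu$ is smooth of relative dimension $\dim M-\dim M'$, hence so is its base change $M\times_{M'}Z\to Z$ \cite[III, 10.4 and 10.1]{Ha}. A smooth morphism is open, and its source is reduced (resp.\ regular) at a point if and only if its target is so at the image point \cite[2.4.6, 17.5.7, 17.5.8]{EGA}. Thus $M\times_{M'}Z$ is the variety $W$, and the assertions follow.
\end{proof}

\subsection{Slodowy slices}

Fix an $\fsl_2$-triple $(e,h,f)$ in $\g$, possibly $(0,0,0)$, and let $\g(i)$ be the $i$-eigenspace of $\ad h$. The representation theory of $\fsl_2$ gives
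\begin{equation}\label{sl2}
\g=[\g,e]\oplus\g^f,\qquad \g^f\subset\bigoplus_{i\leqslant0}\g(i),
\end{equation}
and both $[\g,e]$ and $\g^f$ are graded subspaces. Define $X\subset\g^f$ by
\[
e+X:=(e+\g^f)\cap\g^{(d)},\qquad d:=\dim G.e.
\]
Part (i) of the next lemma is the transversality property of \cite[7.4]{Sl}. Part (ii) is an infinitesimal form of Katsylo's result \cite{Kat} that the connected centralizer of the triple fixes the slice of a sheet pointwise.

\begin{lm}\label{trans}
{\rm (i)} For all $x\in e+\g^f$ one has $\g=[\g,x]+\g^f$.\\
{\rm (ii)} If $a\in\g$ commutes with $e$ and $f$, then it commutes with every $x\in e+X$.
\end{lm}

\begin{proof}
(i) We show by increasing induction on $i$ that $E:=[\g,x]+\g^f$ contains $\g(i)$; this is trivial for $i\ll0$. For $z\in\g(i-2)$ we have $[z,e]=[z,x]-[z,x-e]$. The last bracket lies in $\bigoplus_{j\leqslant i-2}\g(j)$, hence in $E$. Therefore $\g(i)\subset[\g(i-2),e]+\g^f\subset E$.

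(ii) Since $\dim[\g,x]=d=\codim\g^f$, the sum in (i) is direct. Both $a$ and $x-e$ belong to the subalgebra $\g^f$, so $[a,x]=[a,x-e]\in[\g,x]\cap\g^f=0$.
\end{proof}

\subsection{The regular case}

For a single Jordan block we need Kostant's section \cite{Ko}, which is elementary for $\gl_N$.

\begin{lm}\label{regular}
Assume that $V$ is irreducible under $(e,h,f)$. Then every $x\in e+\g^f$ has a cyclic vector, and $\chi:e+\g^f\to P_N$ is an isomorphism of varieties.
\end{lm}

\begin{proof}
There is a basis $v_1,\dots,v_N$ of $V$ such that $ev_j=v_{j+1}$ and $fv_{j+1}=j(N-j)v_j$ for $1\leqslant j<N$, and $ev_N=fv_1=0$. Since $f$ has a cyclic vector, $\g^f=\K[f]$. So each $x\in e+\g^f$ is uniquely of the form
\[
x=e+a_1\Id+a_2f+\dots+a_Nf^{N-1},\qquad a_i\in\K.
\]
As $xv_j\in v_{j+1}+\langle v_1,\dots,v_j\rangle$ for $j<N$, the vector $v_1$ is cyclic for $x$.

Expand $x^k$ for $1\leqslant k\leqslant N$. A term with coefficient $a_{i_1}\cdots a_{i_l}$ shifts the indices of the basis by $k-(i_1+\dots+i_l)$, so it is traceless unless $i_1+\dots+i_l=k$. Hence
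\[
\tr(x^k)=k\tr(e^{k-1}f^{k-1})\,a_k+(\text{a polynomial in }a_1,\dots,a_{k-1}),
\]
and $\tr(e^{k-1}f^{k-1})$ is a positive integer. Thus $\tr(x),\dots,\tr(x^N)$ form a system of coordinates on $e+\g^f$. By Newton's identities, so do the coefficients of $\chi(x)$.
\end{proof}

\subsection{Slices and sheets of $\gl_N$}

We return to an arbitrary triple and denote by $\lambda$ the Jordan type of $e$. The following proposition is the key step.

\begin{prop}\label{key}
The map $I$ restricts to an isomorphism of varieties $e+X\xrightarrow{\sim}A_\lambda$.
\end{prop}

\begin{proof}
Write $V=V_1\oplus\dots\oplus V_r$, where $V_i$ is irreducible under the triple and has dimension $\lambda_i$. Let $e_i,f_i$ be the restrictions of $e,f$ to $V_i$. The elements of $e+\g^f$ which preserve every $V_i$ form the affine subspace
\[
D:=\prod_{i=1}^r\bigl(e_i+\gl(V_i)^{f_i}\bigr).
\]
The projections of $V$ onto the $V_i$ commute with $e$ and $f$, so $e+X\subset D$ by Lemma~\ref{trans}(ii).

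For $x\in D$, put $p_i:=\chi(x_{\mid V_i})$. By Lemma~\ref{regular}, the map $x\mapsto(p_i)$ is an isomorphism from $D$ onto $\prod_iP_{\lambda_i}$, and the module defined by $x$ is $\bigoplus_i\K[T]/(p_i)$. Applying \eqref{frob} to $x$ and to $e$, we get
\[
\dim\g^x=\sum_{i,j}\deg\gcd(p_i,p_j)\leqslant\sum_{i,j}\min(\lambda_i,\lambda_j)=\dim\g^e.
\]
Equality holds if and only if $p_j$ divides $p_i$ whenever $i<j$. In other words, $x\in e+X$ if and only if $(p_i)\in A_\lambda$, and in that case $(p_i)=I(x)$.
\end{proof}

The inclusion $e+X\subset D$ is obtained in \cite[\S1.6]{Bu} from Katsylo's parametrization. The same projections are used in \cite[\S3]{JR} to compute $\g^e/[\g^e,\g^e]$, and Kostant sections of subalgebras serve in \cite[\S6]{Pa} as sections of certain sheets. The known description of the $G$-sheets \cite{Kr,Pe} follows at once from the proposition.

\begin{cor}\label{Gsheets}
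The $G$-sheets are the sets $S_\lambda$. Each is smooth, and is open and closed in the set $\g^{(d)}$ containing it. If $e$ has Jordan type $\lambda$, then $S_\lambda\cap(e+\g^f)=e+X$.
\end{cor}

\begin{proof}
Given $\lambda$, take any triple with $e$ of Jordan type $\lambda$. Proposition~\ref{key} gives $S_\lambda=G.(e+X)\subset\g^{(d)}$, whence the last assertion. By Lemma~\ref{trans}(i), the action map $G\times(e+\g^f)\to\g$ has surjective differential at the points $(1,x)$, hence everywhere by equivariance. The preimage of $\g^{(d)}$ is $G\times(e+X)$, which is smooth and irreducible by Proposition~\ref{key} and \eqref{q}. By Lemma~\ref{smooth}, $S_\lambda$ is a smooth irreducible open subset of $\g^{(d)}$. Each $\g^{(d)}$ is thus a finite disjoint union of irreducible open sets $S_\lambda$. These are then also closed, and they are its irreducible components.
\end{proof}

\section{Symmetric Lie algebras}\label{symmetric}

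\subsection{Involutions in type A}\label{invol}

Let $\theta$, $\kk$, $\pp$ and $K$ be as in the introduction. A triple $(e,h,f)$ is \emph{normal} when $h\in\kk$ and $e,f\in\pp$. The two facts that we take from \cite[Propositions~4 and~5]{KR} are:
\begin{itemize}
\item every nilpotent $e\in\pp$ is the first term of a normal triple;
\item $\dim G.x=2\dim K.x$ for all $x\in\pp$, so that $\pp^{(m)}=\g^{(2m)}\cap\pp$.
\end{itemize}
For a normal triple $\sS=(e,h,f)$ with $\dim K.e=m$, set $X_\pp:=X\cap\pp$. If $S_G$ is the $G$-sheet containing $e$, Corollary~\ref{Gsheets} gives
\begin{equation}\label{Xp}
e+X_\pp=\pp^{(m)}\cap(e+\pp^f)=S_G\cap(e+\pp^f).
\end{equation}
As in \cite{Bu}, we attach to $\sS$ the variety
\[
S_K(\sS):=\overline{K.(e+X_\pp)}^{\,\bullet}.
\]

The involution $\theta$ preserves the centre $\zz=\K\,\Id$ and the subalgebra $\fsl_N$. Like any automorphism of $\fsl_N$ \cite[Ch.~IX, \S5]{Ja}, its restriction to $\fsl_N$ has one of the forms
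\begin{equation}\label{theta}
x\mapsto gxg^{-1}\qquad\text{or}\qquad x\mapsto-g\,{}^tx\,g^{-1},\qquad g\in\mathrm{GL}_N.
\end{equation}
The sign by which $\theta$ acts on $\zz$ has no bearing on Theorem~\ref{main}. Indeed, $K$ and the normal triples do not depend on it. Moreover, each of $\pp^{(m)}$, $S_\lambda\cap\pp$ and $e+\pp^f$ is the product of $\zz\cap\pp$ with its own intersection with $\fsl_N$, and hence the same holds for the $K$-sheets, their slices and the $S_K(\sS)$.

We therefore assume from now on that one of the formulas \eqref{theta} holds on all of $\g$. We call $\theta$ \emph{inner} in the first case (type AIII) and \emph{outer} in the second (types AI and AII). For a partition $\lambda$, set
\[
c(\lambda):=
\begin{cases}
\lambda_1&\text{if $\theta$ is outer,}\\
\sum_i\lfloor d_i/2\rfloor&\text{if $\theta$ is inner.}
\end{cases}
\]

\subsection{Properties of slices}

\begin{prop}\label{slice}
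Let $(e,h,f)$ be a normal triple, with $e\in\pp^{(m)}$ of Jordan type $\lambda$.\\
{\rm (i)} The variety $e+X_\pp$ is isomorphic to an affine space of dimension $c(\lambda)$.\\
{\rm (ii)} The set $K.(e+X_\pp)$ is a smooth irreducible open subset of $\pp^{(m)}$, of dimension $m+c(\lambda)$.
\end{prop}

\begin{proof}
(i) As in \cite{Bu}, view $\pp$ as the fixed space of $\sigma:=-\theta$. The map $\sigma$ fixes $e$, stabilizes $\g^f$ and preserves the dimension of centralizers, so it stabilizes $e+X$. Since $I$ is injective on $e+X$ (Proposition~\ref{key}), we obtain
\[
e+X_\pp=\{x\in e+X\mid I(\sigma x)=I(x)\}.
\]
If $\theta$ is outer, then $\sigma x$ is conjugate to ${}^tx$ and the condition always holds. Thus $e+X_\pp\cong A_\lambda\cong\K^{\lambda_1}$.

If $\theta$ is inner, then $\sigma x$ is conjugate to $-x$. When $I(x)=(p_i)$, the invariant factors of $-x$ are the $(-1)^{\lambda_i}p_i(-T)$. In the coordinates \eqref{q}, the condition therefore reads $q_i(-T)=(-1)^{d_i}q_i(T)$ for all $i$. It says that $q_i$ only involves $T^{d_i},T^{d_i-2},\dots$, which leaves $\lfloor d_i/2\rfloor$ free coefficients.

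(ii) Let $x\in e+\pp^f$. We have $[\kk,x]\subset\pp$, $[\pp,x]\subset\kk$ and $\g^f=\kk^f\oplus\pp^f$. Projecting Lemma~\ref{trans}(i) to $\pp$ gives
\[
\pp=[\kk,x]+\pp^f.
\]
By equivariance, the action map $K\times(e+\pp^f)\to\pp$ thus has surjective differential everywhere. For $x=e$ the sum is direct by \eqref{sl2}, so $\dim\pp-\dim\pp^f=m$. The preimage of $\pp^{(m)}$ is $K\times(e+X_\pp)$. By (i) it is smooth and irreducible, of codimension $\dim\pp^f-c(\lambda)$. Now apply Lemma~\ref{smooth}.
\end{proof}

\subsection{Nilpotent elements}

Proposition~\ref{slice} describes $\pp^{(m)}$ near its nilpotent points. The next lemma shows that this is enough. It is a version of the cone argument of Borho and Kraft \cite{BK}; for symmetric pairs, compare \cite[38.6.9]{TY} and \cite[\S2]{BH}.

\begin{lm}\label{cone}
Let $Z$ be a nonempty closed subset of $\pp^{(m)}$, stable under $K$ and under multiplication by $\K^\times$. Then $Z$ contains a nilpotent element.
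\end{lm}

\begin{proof}
First, $\pp$ has finitely many nilpotent $K$-orbits. Indeed, for a normal triple with $e\in\pp^{(n)}$, Proposition~\ref{key} shows that $e$ is the only nilpotent point of $e+X_\pp$. By Proposition~\ref{slice}(ii), $K.e$ is then open in the variety of nilpotent elements of $\pp^{(n)}$, and a variety cannot be the disjoint union of infinitely many nonempty open sets.

The closure $\overline Z$ of $Z$ in $\pp$ is $K$-stable and contains $0$. Consider $\chi:\overline Z\to P_N$. By Chevalley's semicontinuity theorem \cite[13.1.3]{EGA}, the points $z\in\overline Z$ at which the fibre $\chi^{-1}(\chi(z))$ has local dimension at least $m$ form a closed set. This set contains $Z$, because $\chi$ is constant on orbits, so it contains $0$. Hence the nilpotent elements of $\overline Z$ form a variety of dimension at least $m$. As it is a finite union of orbits, it contains some $e$ with $\dim K.e\geqslant m$. Orbits in $\overline Z$ have dimension at most $m$, so $e\in\overline Z\cap\pp^{(m)}=Z$.
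\end{proof}

\section{Main theorem and remarks}\label{last}

\subsection{Main theorem}

\begin{thm}[{\cite[Theorem~4.1.2]{Bu}}]\label{main}
Let $\theta$ be any involution of $\gl_N$. For a normal triple $\sS=(e,h,f)$, the variety $S_K(\sS)$ depends only on the orbit $\Od_K=K.e$; denote it by $S_K(\Od_K)$.
\begin{enumerate}
\item[\rm(i)] The $K$-sheets are smooth and pairwise disjoint. They are precisely the varieties $S_K(\Od_K)$, for $\Od_K$ a nilpotent $K$-orbit of $\pp$.
\item[\rm(ii)] If a $G$-sheet $S_G$ meets $\pp$, then $S_G\cap\pp$ is smooth and equidimensional. Its irreducible components are the $S_K(\Od_K)$, for $\Od_K$ a nilpotent $K$-orbit of $S_G\cap\pp$.
\item[\rm(iii)] If $S_K$ is a $K$-sheet, $(e,h,f)$ is a normal triple with $e\in S_K$, and $e+Y:=S_K\cap(e+\pp^f)$, then $S_K=\overline{K.(e+Y)}^{\,\bullet}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \S\ref{invol} we may assume that $\theta$ is given by \eqref{theta} on $\g$. The connected group $K\times\K^\times$ acts on $\pp^{(m)}$, so it stabilizes the singular locus and every irreducible component. By Proposition~\ref{slice}(ii) the singular locus contains no nilpotent element, so it is empty by Lemma~\ref{cone}. Hence $\pp^{(m)}$ is smooth, and the $K$-sheets are smooth and pairwise disjoint. By Lemma~\ref{cone} again, each of them contains a nilpotent element.

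Let $\sS=(e,h,f)$ be a normal triple and let $S_K\subset\pp^{(m)}$ be the $K$-sheet containing $e$. By Proposition~\ref{slice}(ii), $U:=K.(e+X_\pp)$ is an irreducible open neighbourhood of $e$ in $\pp^{(m)}$, hence a dense open subset of $S_K$. Since the $K$-orbits in $\overline U$ have dimension at most $m$,
\[
S_K(\sS)=\overline U^{\,\bullet}=\overline U\cap\pp^{(m)}=S_K.
\]
This shows that $S_K(\sS)$ depends only on $K.e$, and it completes the proof of (i). The inclusions $e+X_\pp\subset S_K\subset\pp^{(m)}$ and \eqref{Xp} give $Y=X_\pp$, which proves (iii).

For (ii), Corollary~\ref{Gsheets} shows that $S_G$ is some $S_\lambda$ and that it is open and closed in some $\g^{(2m)}$. So $S_G\cap\pp$ is open and closed in $\pp^{(m)}$. It is therefore smooth, and its irreducible components are the $K$-sheets that meet it. Each of these is $S_K(K.e)$ for a nilpotent $e\in S_\lambda\cap\pp$. As $e$ has Jordan type $\lambda$, every component has dimension $m+c(\lambda)$ by Proposition~\ref{slice}(ii).
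\end{proof}

\subsection{Remarks and comments}

Several other statements of \cite{Bu} can be read off in the same coordinates. We keep the normalization of $\theta$ made in \S\ref{invol}, and fix a normal triple with $e$ of Jordan type $\lambda$.

\smallskip

(1) Let $\tilde\lambda$ be the transposed partition. Since $\dim\g^e=\sum_{i,j}\min(\lambda_i,\lambda_j)=\sum_k\tilde\lambda_k^2$, the proof of Theorem~\ref{main} gives the formula of \cite[Proposition~4.1.3]{Bu}:
\[
\dim(S_\lambda\cap\pp)=\dim S_K(K.e)=c(\lambda)+\frac12\Bigl(N^2-\sum_k\tilde\lambda_k^2\Bigr).
\]

(2) Every $x\in S_\lambda\cap\pp$ is $G$-conjugate to a point of $e+X_\pp$, which is condition $(\heartsuit)$ of \cite{Bu}. Indeed, let $y$ be the unique point of $e+X$ conjugate to $x$. Then $\sigma y$ lies in $e+X$ and is conjugate to $\sigma x=x$, so $\sigma y=y$.

\smallskip

(3) By (2), the sheet $S_K(K.e)$ contains a semisimple element if and only if $e+X_\pp$ does, that is, if and only if the minimal polynomial $p_1=q_1\cdots q_r$ is squarefree at some point of $e+X_\pp$. For outer $\theta$ this is always the case. For inner $\theta$, each $q_i$ is an arbitrary monic polynomial of degree $d_i$ with the parity of $d_i$, so it is the case exactly when at most one $d_i$ is odd. Still for inner $\theta$, the sheet is a single orbit exactly when $c(\lambda)=0$, that is, when $d_i\leqslant1$ for all $i$. These are the criteria for Dixmier $K$-sheets and for rigid orbits stated in \cite[\S4.2]{Bu}.

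\begin{thebibliography}{EGA}

\bibitem[BK]{BK} W.~Borho and H.~Kraft, \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen, \emph{Comment. Math. Helv.} {\bf 54} (1979), 61--104.

\bibitem[Bu]{Bu} M.~Bulois, Sheets of symmetric Lie algebras and Slodowy slices, \emph{J. Lie Theory} {\bf 21} (2011), 1--54. We follow the numbering of arXiv:0906.3881.

\bibitem[BH]{BH} M.~Bulois and P.~Hivert, Sheets in symmetric Lie algebras and slice induction, \emph{Transform. Groups} {\bf 21} (2016), 355--375; arXiv:1407.1010.

\bibitem[EGA]{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, \emph{Publ. Math. IH\'ES} {\bf 24} (1965), {\bf 28} (1966), {\bf 32} (1967).

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics {\bf 52}, Springer, 1977.

\bibitem[IH]{IH} A.~E.~Im Hof, \emph{The sheets of a classical Lie algebra}, doctoral thesis, University of Basel, 2005.

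\bibitem[Ja]{Ja} N.~Jacobson, \emph{Lie Algebras}, Interscience, 1962.

\bibitem[JR]{JR} S.~Jansou and N.~Ressayre, Invariant deformations of orbit closures in $\mathfrak{sl}(n)$, \emph{Represent. Theory} {\bf 13} (2009), 50--62; arXiv:0706.3828.

\bibitem[Kat]{Kat} P.~I.~Katsylo, Sections of sheets in a reductive algebraic Lie algebra, \emph{Math. USSR Izv.} {\bf 20} (1983), 449--458.

\bibitem[Ko]{Ko} B.~Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} {\bf 85} (1963), 327--404.

\bibitem[KR]{KR} B.~Kostant and S.~Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.} {\bf 93} (1971), 753--809.

\bibitem[Kr]{Kr} H.~Kraft, Parametrisierung von Konjugationsklassen in $\mathfrak{sl}_n$, \emph{Math. Ann.} {\bf 234} (1978), 209--220.

\bibitem[Pa]{Pa} D.~I.~Panyushev, Nilpotent pairs, dual pairs, and sheets, \emph{J. Algebra} {\bf 240} (2001), 635--664; arXiv:math/9904014.

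\bibitem[Pe]{Pe} D.~Peterson, \emph{Geometry of the adjoint representation of a complex semisimple Lie algebra}, Ph.D. thesis, Harvard University, 1978.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple Singularities and Simple Algebraic Groups}, Lecture Notes in Mathematics {\bf 815}, Springer, 1980.

\bibitem[TY]{TY} P.~Tauvel and R.~W.~T.~Yu, \emph{Lie Algebras and Algebraic Groups}, Springer, 2005.

\end{thebibliography}

\end{document}
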